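\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norme}[1]{\left\Vert #1\right\Vert}

\title{The Vlasov--Poisson system with a magnetic field of arbitrary strength: uniform propagation of moments and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that velocity moments of every order $k>2$ propagate for the three-dimensional magnetized Vlasov--Poisson system, with bounds that do not depend on the strength of the external field. The direction of the field is assumed Lipschitz, while its intensity may be any locally integrable function. In particular, for $B=(0,0,\omega)$ the bounds are independent of $\omega$. We also show that the assumption on the direction cannot be dropped. For each $k>2$, a divergence-free field, smooth before a finite time $T$, makes the $k$-th moment of a compactly supported classical solution blow up at time $T$.
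\end{abstract}

\section{Introduction}
We study the system
\begin{equation}\label{VP}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_xf+(E+v\wedge B)\cdot\nabla_vf=0,\\
&E=K\star\rho,\qquad K(x)=\frac{x}{4\pi|x|^3},\qquad \rho=\int_{\R^3}f\,dv,\\
&f(0,x,v)=f^{in}(x,v)\ge0 .
\end{aligned}
\right.
\end{equation}
The unknown $f(t,x,v)$ is the density of charged particles in the phase space $\R^3\times\R^3$, and the magnetic field $B=B(t,x)$ is prescribed.

When $B=0$, weak solutions go back to Arsenev \cite{Ars} and large classical solutions to Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sch}. Lions and Perthame \cite{LP} propagated the velocity moments of order $k>3$, and Pallard \cite{Pal} reached $k>2$. Wang \cite{Wang} recently gave another approach, based on Serre's compensated integrability.

For $B=(0,0,\omega)$, Rege \cite{R21} propagated the moments of order $k>3$ by iterating an estimate on intervals of length $\pi/\omega$. He later treated bounded fields $B(t)$ and $k>2$ \cite{R23}. For fields depending on $x$, classical solutions were constructed by Knopf \cite{Kn} and, for certain singular confining fields, by Caprino, Cavallaro and Marchioro \cite{CCM}. Ben-Porat, Gagnebin, Iacobelli and Junn\'e \cite{BGIJ} propagated moments in dimension two and for a screened interaction in dimension three. The most general result we know is due to Wu \cite{Wu}. For \eqref{VP}, it propagates all moments of order $k>2$ of every bounded weak solution with bounded kinetic energy, provided $B\in L^1_tL^\infty_x$. It also covers velocity diffusion and boundaries, which we do not consider.

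The three-dimensional moment bounds in \cite{R21,R23,BGIJ,Wu} depend on the size of $B$. They therefore give no information in the strong field limit $B=B_0/\eps$, $\eps\to0$, which is the regime of magnetic confinement \cite{FS,GS,DF}. Since the magnetic force does no work, it is natural to ask whether moments can be bounded with no reference to $B$ at all. We show that the strength of $B$ plays no role if its direction is Lipschitz, and that the answer is negative for general fields.

The difficulty in the first result is that a strong field suppresses dispersion in two of the three directions. We use only the remaining one, through a functional of pairs of particles that measures their separation along the field. This is a localized version of the one-dimensional interaction functionals of Bony \cite{Bony} and Planchon and Vega \cite{PV}. We combine it with a splitting according to speed, relative velocity and distance, in the spirit of \cite{Pf,Sch,Pal}. For the second result we regard $B$ as a control, and use two classical tools of control theory, fast oscillations and commutators \cite{AS}. They allow us to pass kinetic energy along an infinite chain of smaller and smaller clusters of particles.

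The results are stated in Section~\ref{sec:res}, and Section~\ref{sec:prel} collects basic facts on weak solutions. The moment bound is proved in Section~\ref{sec:main}. Section~\ref{sec:add} contains the proofs of the additional results, including the blow-up. A technical estimate is left to the appendix.

\section{Results}\label{sec:res}
We write $M_k(f)=\iint|v|^kf\,dx\,dv$ and $M_k(t)=M_k(f(t))$. The initial energy is $\mathcal E_{in}=\frac12M_2(f^{in})+\frac12\norme{E(0)}_2^2$.

\begin{definition}
Let $B\in L^1_{loc}([0,T]\times\R^3)$. A weak solution of \eqref{VP} on $[0,T]$ is a function $f\ge0$ that solves \eqref{VP}, with its initial condition, in the sense of distributions, and satisfies
\[
\mathcal N(f):=\operatorname*{ess\,sup}_{0<t<T}\big(\norme{f(t)}_1+\norme{f(t)}_\infty+M_2(t)\big)<\infty .
\]
We always take the representative that is weakly continuous in time.
\end{definition}

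\subsection{Main result}
\begin{theorem}[Uniform propagation of moments]\label{th:main}
Let $T>0$ and $B\in L^1_{loc}([0,T]\times\R^3)$. Assume that there are a Lipschitz field of unit vectors $e(t,x)$ and a number $\Lambda\ge1$ such that
\begin{equation}\label{hyp}
|\partial_te|\le\Lambda,\qquad|\nabla_xe|\le\Lambda,\qquad A:=\int_0^T\norme{B(t)\wedge e(t)}_\infty dt<\infty .
\end{equation}
Let $k>2$ and $0\le f^{in}\in L^1\cap L^\infty(\R^6)$ with $M_k(f^{in})<\infty$. Then \eqref{VP} has a weak solution with $\mathcal N(f)\le\norme{f^{in}}_1+\norme{f^{in}}_\infty+2\mathcal E_{in}$, and every weak solution satisfies
\begin{equation}\label{main}
M_k(t)\le2M_k(f^{in})+C\,(1+T+A)^{7k-13},\qquad0\le t\le T,
\end{equation}
where $C$ depends only on $k$, $\Lambda$ and an upper bound for $\mathcal N(f)$.
\end{theorem}

\begin{remark}
The component $B\cdot e$ does not enter \eqref{main}. The theorem covers the following cases.
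\begin{itemize}
\item $B=(0,0,\omega)$, with $A=0$. This improves the main theorem of \cite{R21}: the range is $k>2$, and the bound is polynomial in time and independent of $\omega$.
\item $B=B_0(t,x)/\eps$ with $B_0$ Lipschitz and $\inf|B_0|>0$. Here $e=B_0/|B_0|$ and $A=0$, so the bound is uniform in $\eps$, also for curved field lines.
\item $B=b\,e+B_1$ with any scalar $b\in L^1_{loc}$ and $B_1\in L^1_tL^\infty_x$. The case $b=0$ is the moment bound of \cite{Wu} for \eqref{VP}.
\end{itemize}
We do not claim that the exponent $7k-13$ is optimal. We also do not know whether the bound is uniform in $\eps$ when $B_0$ has zeros.
\end{remark}

\subsection{Additional results}
The first consequence of the theorem is a set of pointwise bounds that survive in the strong field limit.

\begin{corollary}[Uniform bounds on $E$ and $\rho$]\label{cor}
In the setting of Theorem~\ref{th:main}, let $f$ be a weak solution. If $k>6$, then $\norme E_{L^\infty([0,T]\times\R^3)}$ is bounded in terms of $k,\Lambda,A,T,\mathcal N(f)$ and $M_k(f^{in})$. If $f^{in}$ vanishes for $|v|>R_0$, then the velocity support of $f$ and $\norme{\rho}_{L^\infty([0,T]\times\R^3)}$ are bounded in terms of $\Lambda,A,T,\mathcal N(f)$ and $R_0$.
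\end{corollary}

The next theorem shows that \eqref{hyp} cannot simply be removed.

\begin{theorem}[Blow-up]\label{th:blow}
Let $k>2$ and $T>0$. There exist $0\le f^{in}\in C^1_c(\R^6)$ and a field $B\in C^\infty([0,T)\times\R^3)$, divergence free and supported in a fixed ball, such that the classical solution of \eqref{VP} exists on $[0,T)$ and
\[
\lim_{t\to T}M_k(t)=+\infty .
\]
\end{theorem}

Cutting off this field just before time $T$ shows that, for any $k>2$, no bound on $M_k$ depending only on $k$, $T$ and $f^{in}$ can hold for all smooth, compactly supported, divergence-free fields.

\section{Preliminaries}\label{sec:prel}
In Sections~\ref{sec:prel} and~\ref{sec:main}, $C$ denotes a constant depending only on $k$, $\Lambda$ and an upper bound for $\mathcal N(f)$. We recall the interpolation inequality (see \cite{LP,Rein})
\begin{equation}\label{interp}
\norme{\rho}_{\frac{k+3}3}\le c_k\norme f_\infty^{\frac k{k+3}}M_k(f)^{\frac3{k+3}} .
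\end{equation}
With $k=2$, it bounds $\rho(t)$ in $L^1\cap L^{5/3}$. The Hardy--Littlewood--Sobolev inequality then gives
\begin{equation}\label{rhoE}
\int\rho|E|\,dx\le\norme\rho_{15/11}\norme E_{15/4}\le C .
\end{equation}

We will follow pairs of particles. Primes denote evaluation at $(t,x',v')$, and
\[
D=\partial_t+v\cdot\nabla_x+(E+v\wedge B)\cdot\nabla_v+v'\cdot\nabla_{x'}+(E'+v'\wedge B')\cdot\nabla_{v'} .
\]

\begin{lemma}[Test functions]\label{lem:test}
Let $f$ be a weak solution.
\begin{enumerate}
\item[(a)] If $\Phi(t,v)$ is Lipschitz and radial in $v$, then
\[
\Big[\iint\Phi f\,dx\,dv\Big]_0^t=\int_0^t\!\iint(\partial_t\Phi+E\cdot\nabla_v\Phi)f\,dx\,dv\,ds .
\]
\item[(b)] Let $\varphi(t,x,v,x',v')$ be bounded and Lipschitz, and vanish for large $|v|+|v'|$. If $(D\varphi)ff'$ is integrable on $[0,T]\times\R^{12}$, then
\[
\Big[\int_{\R^{12}}\varphi ff'\Big]_0^T=\int_0^T\!\int_{\R^{12}}(D\varphi)ff' .
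\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (b). For a product of smooth compactly supported functions of $t$, of $(x,v)$ and of $(x',v')$, the identity follows from the equation and the product rule for absolutely continuous functions. Since $ff'$ is bounded and the coefficients of $D$ are locally integrable, it extends by density to $C^1_c$. By mollification and dominated convergence, it extends to compactly supported Lipschitz functions. Finally, a cutoff at $|x|,|x'|\sim S$ creates an error $O(1/S)$.

For (a), argue in the same way with $\Phi$ multiplied by a radial cutoff at $|v|\sim S$. The magnetic term vanishes identically. The error due to this cutoff is at most a constant times $\int_0^T\!\iint_{|v|\ge S}|E|f$, which tends to zero by \eqref{rhoE}.
\end{proof}

The existence statement in Theorem~\ref{th:main} is the usual construction \cite{Ars}. Regularize $K$ and $f^{in}$, and take smooth bounded fields $B_n\to B$ in $L^1_{loc}$. The approximate solutions $f_n$ conserve their Lebesgue norms and their energy, whatever $B_n$ is. The bounds on $\rho_n$ in $L^1\cap L^{5/3}$ and the continuity equation make $E_n$ compact in $L^1_{loc}$. Along a subsequence $f_n$ converges weakly-$*$ in $L^\infty$, so we can pass to the limit in $(E_n+v\wedge B_n)f_n$. The bound on $\mathcal N(f)$ follows by lower semicontinuity.

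\section{Proof of propagation of moments}\label{sec:main}
Fix a weak solution $f$ and put $\Gamma=1+T+A$. The letters $L$ and $N$ denote dyadic numbers $1,2,4,\dots$ Let $\Omega_1=\{|v|\le2\}$ and $\Omega_L=\{L/2\le|v|\le2L\}$ for $L\ge2$. Choose a smooth radial partition of unity $(\chi_L)$ with $\chi_L\ge0$ supported in $\Omega_L$ and $|\nabla\chi_L|\le C/L$. Define
\[
\mu_L=\sup_{0\le t\le T}\iint_{v\in\Omega_L}f\,dx\,dv,\qquad
\mathcal P_L=\int_0^T\!\iint_{v\in\Omega_L}|E|f\,dx\,dv\,dt,\qquad
\mathcal M_L=\Gamma\mu_L+\frac{\mathcal P_L}{L^2} .
\]
The bound on the kinetic energy and \eqref{rhoE} give
\begin{equation}\label{basic}
\mu_L\le CL^{-2},\qquad\mathcal P_L\le CT .
\end{equation}
The quantity we need to control is the symmetric interaction
\[
J_{L,N}=\int\frac{d\Pi}{|x-x'|^2},\qquad d\Pi=\chi_L(v)\chi_N(v')\,ff'\,dx\,dv\,dx'\,dv'\,dt ,
\]
where $t$ ranges over $[0,T]$.

\subsection{An interaction estimate along the field}
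Let $N\le L$, and set
\[
y=x-x',\qquad z=y\cdot e(t,x),\qquad w=v\cdot e(t,x)-v'\cdot e(t,x') .
\]
Thus $z$ and $w$ are the relative position and the relative velocity along the field. We have
\[
Dz=w+v'\cdot(e'-e)+y\cdot(\partial_te+v\cdot\nabla_xe),
\]
\[
D(v\cdot e)=E\cdot e+v\cdot(B\wedge e)+v\cdot(\partial_te+v\cdot\nabla_xe).
\]
Put $a(t)=\norme{B(t)\wedge e(t)}_\infty$. For $v\in\Omega_L$ and $v'\in\Omega_N$, it follows that $|w|\le4L$ and
\begin{equation}\label{Dzw}
|Dz-w|\le5\Lambda L|y|,\qquad|Dw|\le|E|+|E'|+CL^2(1+a(t)).
\end{equation}
The component $B\cdot e$ has disappeared. The next lemma says that two particles with different parallel velocities cannot stay close to each other for long.

\begin{lemma}\label{lem:mor}
Let $N\le L$, $1\le W\le4L$, $r>0$ and $\ell=W/(20\Lambda L)$. Then
\[
\int_{|w|\ge W,\ |y|\le\ell/2}\frac{d\Pi}{r^2+|y|^2}\le\frac{CL^2}{rW^2N^2}\,\mathcal M_L .
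\]
\end{lemma}

\begin{proof}
Let $\theta$ be smooth, odd and nondecreasing, with $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on the ball of radius $\frac12$ and supported in the unit ball. We apply Lemma~\ref{lem:test}(b) to
\[
\varphi=\frac1r\arctan\Big(\frac zr\Big)\,\Psi,\qquad
\Psi=\theta\Big(\frac wW\Big)\zeta\Big(\frac y\ell\Big)\chi_L(v)\chi_N(v').
\]
We have
\[
D\varphi=\frac{\Psi\,Dz}{r^2+z^2}+\frac1r\arctan\Big(\frac zr\Big)D\Psi .
\]
On the support of $\Psi$ we have $|w|\ge W/2$ and, by \eqref{Dzw}, $|Dz-w|\le W/4$. The first term is therefore bounded and nonnegative. Since $|z|\le|y|$, it is at least $\frac{3W}4\chi_L\chi_N'/(r^2+|y|^2)$ where $|w|\ge W$ and $|y|\le\ell/2$.

We turn to $D\Psi$. The cutoffs $\chi_L$ are radial, so $D\chi_L=E\cdot\nabla\chi_L$. Moreover $|Dy|/\ell\le CL^2/W$ and $1/L\le4/W$. With \eqref{Dzw} this gives
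\[
|D\Psi|\le C\,\mathbf 1_{\Omega_L}(v)\mathbf 1_{\Omega_N}(v')
\Big[\frac{L^2(1+a(t))+|E|}W+\Big(\frac1W+\frac1N\Big)|E'|\Big].
\]
We integrate against $ff'$ and use \eqref{basic} for the primed particle:
\[
\int_0^T\!\int|D\Psi|ff'\le\frac{C(L^2\Gamma\mu_L+\mathcal P_L)}{WN^2}+CT\mu_L\Big(\frac1W+\frac1N\Big)\le\frac{CL^2}{WN^2}\mathcal M_L .
\]
The last step uses $N\le L$ and $WN\le4L^2$. In particular $(D\varphi)ff'$ is integrable. The terms at $t=0$ and $t=T$ are at most $C\mu_LN^{-2}/r\le CL^2\mathcal M_L/(rWN^2)$. Dividing the resulting inequality by $3W/4$ proves the lemma.
\end{proof}

\subsection{Control of the electric field}
\begin{proposition}\label{prop:J}
For $N\le L$ we have $J_{L,N}\le CL^{4/7}N^{2/7}\mathcal M_L$. Consequently
\begin{equation}\label{sumJ}
\sum_{N\le L}J_{L,N}\le C\Gamma L^{6/7}\mu_L+CL^{-8/7}\mathcal P_L .
\end{equation}
\end{proposition}

\begin{proof}
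For fixed $(t,x,v,x')$, the set of $v'\in\Omega_N$ with $|w|\le2W$ lies in a slab of width $4W$, and so has measure at most $CN^2W$. Since $f'$ is bounded and $\mu_N\le CN^{-2}$, we get, for all $W,r>0$,
\begin{equation}\label{nearfar}
\int_{|w|\le2W,\ |y|\le r}\frac{d\Pi}{|y|^2}\le CN^2Wr\,\mathcal M_L,\qquad
\int_{|y|\ge r}\frac{d\Pi}{|y|^2}\le\frac C{N^2r^2}\,\mathcal M_L .
\end{equation}
Set $W_0=L^{6/7}N^{-4/7}\ge1$.

\emph{Small relative velocities.} Taking $W=W_0$ and $r=(N^4W_0)^{-1/3}$ in \eqref{nearfar}, we find that the region $|w|\le W_0$ contributes at most
\[
C(NW_0)^{2/3}\mathcal M_L=CL^{4/7}N^{2/7}\mathcal M_L .
\]

\emph{Large relative velocities.} The rest is covered by the regions $W\le|w|\le2W$, where $W=2^iW_0\le4L$ and $i\ge0$. In such a region, let $\ell$ be as in Lemma~\ref{lem:mor} and take $r=LN^{-2}W^{-3/2}$. Note that $r\le1$, because $N^2W_0^{3/2}=L^{9/7}N^{8/7}$. We use \eqref{nearfar} where $|y|\le r$ and where $|y|\ge\ell/2$, and Lemma~\ref{lem:mor} where $r\le|y|\le\ell/2$. The region contributes at most
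\[
C\Big(N^2Wr+\frac{L^2}{N^2W^2}+\frac{L^2}{rW^2N^2}\Big)\mathcal M_L\le CLW^{-1/2}\mathcal M_L .
\]
The sum over $i$ is at most $CLW_0^{-1/2}\mathcal M_L=CL^{4/7}N^{2/7}\mathcal M_L$. Summing over dyadic $N\le L$ gives \eqref{sumJ}.
\end{proof}

\subsection{Propagation of moments for all time}
The argument closes because the exponent $6/7$ in \eqref{sumJ} is less than $1$. We do not yet know that $M_k(t)$ is finite, so we truncate. For $R\ge1$, let
\[
\Phi_R(v)=k\int_0^{|v|}\min(s,R)^{k-1}ds,\qquad\sigma_L=\min(L,R)^{k-1},
\]
\[
Y=\sup_{0\le t\le T}\iint\Phi_Rf\,dx\,dv,\qquad\mathcal I=\sum_L\sigma_L\mathcal P_L .
\]
Both $Y$ and $\mathcal I$ are finite, by the bound on $M_1$ and by \eqref{rhoE}. No constant below depends on $R$. Since $\Phi_R\le|v|^k$, Lemma~\ref{lem:test}(a) gives
\begin{equation}\label{YI}
Y\le M_k(f^{in})+C\mathcal I .
\end{equation}
Neighbouring weights $\sigma_L$ are comparable, so $\sum\sigma_L\mathbf 1_{\Omega_L}\le C\sum\sigma_L\chi_L$. Furthermore $J_{L,N}$ is symmetric and $\sigma_L$ is nondecreasing in $L$. Hence, by \eqref{sumJ},
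\[
\mathcal I\le C\sum_{L,N}\sigma_LJ_{L,N}\le2C\sum_L\sigma_L\sum_{N\le L}J_{L,N}
\le C'\Gamma\sum_L\sigma_LL^{6/7}\mu_L+C'\sum_LL^{-8/7}\sigma_L\mathcal P_L .
\]
In the last sum, the terms with $C'L^{-8/7}\le\frac12$ are absorbed by the left-hand side. The finitely many others total at most $CT$, by \eqref{basic}.

For $L\ge2$ we have $L\sigma_L\le C\Phi_R$ on $\Omega_L$, and so $\sigma_LL^{6/7}\mu_L\le CL^{-1/7}Y$. For every $L$, \eqref{basic} gives $\sigma_LL^{6/7}\mu_L\le CL^{k-2}$. Splitting the first sum at a level $L_0\ge1$ and using \eqref{YI}, we obtain
\[
Y\le M_k(f^{in})+C_1\Gamma\big(L_0^{k-2}+L_0^{-1/7}Y\big)
\]
with $C_1\ge1$. The choice $L_0=(2C_1\Gamma)^7$ yields $Y\le2M_k(f^{in})+C\Gamma^{7k-13}$. Letting $R\to\infty$ proves \eqref{main} by monotone convergence. \qed

\section{Proof of additional results}\label{sec:add}

\subsection{Proof of the pointwise bounds}
If $k>6$, then \eqref{main} and \eqref{interp} bound $\rho$ in $L^1\cap L^p$ with $p=(k+3)/3>3$. This bounds $E$ by a constant $E_*$. If $f^{in}$ vanishes for $|v|>R_0$, take $k=7$ and apply Lemma~\ref{lem:test}(a) to $\Phi=(|v|-R_0-E_*t)_+$. The integral $\iint\Phi f$ starts at zero and does not increase. Thus $f(t)$ vanishes for $|v|>R_0+E_*t$, and $\rho\le\frac{4\pi}3\mathcal N(f)(R_0+E_*T)^3$. This proves Corollary~\ref{cor}. \qed

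\subsection{Proof of blow-up}
If $(f,B)$ solves \eqref{VP}, so does $(\kappa^2f(\kappa t,\kappa x,v),\kappa B(\kappa t,\kappa x))$ for $\kappa>0$. It is therefore enough to prove Theorem~\ref{th:blow} for one finite $T$.

The datum will be a sum of clusters $f_n^{in}$, $n\ge0$. We first work with an auxiliary system, in which the particles of cluster $n$ obey
\begin{equation}\label{ctrl}
\dot X=G_n(t)U,\qquad\dot U=G_n(t)^{\mathsf T}E(t,X).
\end{equation}
Here $E$ is the Coulomb field of all the particles, and the $3\times3$ matrices $G_n$ are controls. For instance, $G_n=0$ freezes a cluster and $G_n=-I$ runs it backwards. Section~\ref{ssec:real} shows how to imitate \eqref{ctrl} with a magnetic field.

Our controls are piecewise smooth, and on each of a sequence of time intervals they are common to the clusters in each of three groups. The flow of each group preserves volume. The classical local theory \cite[Theorem~1.1]{Rein} applies with the same proof: $C^1_c$ data give a unique $C^1$ solution, which continues as long as the velocities stay bounded. The flow commutes with $(x,u)\mapsto(-x,-u)$ when the datum is even.

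\subsubsection{The initial datum and the scales}
Fix $\beta$ such that
\begin{equation}\label{beta}
\max\Big(\frac92,\ 1+\frac{15}{2k}\Big)<\beta<\frac{19}4 ,
\end{equation}
which is possible because $k>2$. Let $\lambda=q^{-\beta}$. The small parameters $q$ and $\gamma$ will be chosen in this order.

Let $(a,b)$ be an orthonormal pair in $\R^3$, and let $Pu=(b\cdot u)a$. The matrix $\nabla K$ is even and homogeneous of degree $-3$. Hence at $(y,u)=\pm(a,b)$ we have
\[
(Pu\cdot\nabla)\nabla K(y)=-3\nabla K(a)=-\frac3{4\pi}(I-3a\otimes a),
\]
which is invertible. We fix an absolute constant $\delta_0\in(0,\frac1{100})$ with the following property.
\begin{itemize}
\item[(H)] Every average of $(Pu\cdot\nabla)\nabla K(y)$ over points $(y,u)$ within $2\delta_0$ of $\pm(a,b)$ is invertible, and its inverse is bounded by an absolute constant.
\end{itemize}
Fix also a nonzero even function $\phi\in C_c^\infty(\R^6)$, with $0\le\phi\le1$, supported within $\delta_0/4$ of $\pm(a,b)$ for one such pair. Set
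\[
f^{in}=\sum_{n\ge0}f_n^{in},\qquad
f_n^{in}(x,v)=\gamma q^{3n/2}\phi\Big(\frac x{q^n\lambda^{-c}},\frac v{q^n\lambda^c}\Big),\qquad c=\min(n,1).
\]
The $C^1$ norm of $f_n^{in}$ is $O(\lambda q^{n/2})$, so $f^{in}\in C^1_c$. Cluster $n$ has mass $\gamma q^{15n/2}\norme\phi_1$.

The motion consists of stages $j=0,1,2,\dots$ At the start of stage $j$, cluster $n$ will have size $q^n\lambda^{-c}$ and speed $q^n\lambda^c$, with $c=\min(n,j+1)$. During this stage, cluster $j$ is the \emph{donor}, the clusters $n\ge j+2$ form the \emph{cargo}, and the others are frozen. The donor is used to compress the cargo by a factor $\lambda$ and to multiply its speeds by $\lambda$.

In stage $j$ we measure lengths, velocities, time and $f$ in the units
\[
(q/\lambda)^j,\qquad(q\lambda)^j,\qquad\lambda^{-2j},\qquad\gamma q^{3j/2}.
\]
Then \eqref{ctrl} becomes
\begin{equation}\label{ctrl2}
\dot X=G_nU,\qquad\dot U=\eps\,G_n^{\mathsf T}E(t,X),\qquad\eps=\eps_j=\gamma(q^{9/2}/\lambda)^j .
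\end{equation}
Write $i=n-j$. In these units, cluster $n$ has phase space density at most $h_n=q^{3i/2}$ and mass $q^{15i/2}\norme\phi_1$. Its size and speed at the start of the stage are
\[
(\ell_n,w_n)=\big((q/\lambda)^i,(q\lambda)^i\big)\ \text{ if }i\le0,\qquad
(\ell_n,w_n)=\big(q^i/\lambda,\ q^i\lambda\big)\ \text{ if }i\ge1 .
\]
From now on, constants written $C$ or $O(\cdot)$ are absolute, while $C_q$ and $O_q(\cdot)$ may depend on $q$ and $\beta$. None depends on $j$, $n$ or $\gamma$. Observe that
\begin{equation}\label{dens}
\sum_nh_nw_n^3\le C_q .
\end{equation}

For a particle of cluster $n$ we put $(\xi,\eta)=(X/\ell_n,U/w_n)$. We call the cluster \emph{$\delta$-aligned} if there is an orthonormal pair $(a_n,b_n)$ such that all its particles have $(\xi,\eta)$ within $\delta$ of $\pm(a_n,b_n)$.

A configuration $Z=(X,U)$ gives the position and velocity of each particle as a function of its initial state. We call it \emph{tame} if it is an odd function, if cluster $n$ has phase space density at most $h_n$, and if
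\[
\frac1{4\lambda}\le|\xi|\le3,\qquad|\eta|\le3\lambda
\]
for all particles. We write $F[Z]$ for the electric field felt by a particle in the configuration $Z$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:field}
Let $Z$ and $\tilde Z$ be tame, with $|X-\tilde X|\le\delta\ell_l$ on cluster $l$ for every $l$. Then, on cluster $n$,
\[
|F[Z]|\le C_q\ell_n,\qquad|F[Z]-F[\tilde Z]|\le C_q\,\varpi(\delta)\,\ell_n,\qquad\varpi(\delta):=\delta\Big(1+\log^+\frac1\delta\Big).
\]
\end{lemma}

\subsubsection{One stage of the auxiliary system}
\begin{proposition}\label{prop:stage}
Let $q$ be small. Let $s>0$ be such that $\lambda^3/(\eps s^2)$ is an integer, and assume that $\vartheta:=s+\sqrt\eps$ is small in terms of $q$. Suppose that all clusters are $\delta_0$-aligned at the start of stage $j$. Then there is a piecewise constant control, of norm at most an absolute constant $C_0\ge1$ and of duration at most $C_q/(\eps s)$, with the following properties.
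\begin{enumerate}
\item[(a)] At all times, the cargo satisfies $\frac1{2\lambda}\le|\xi|\le2$ and $|\eta|\le2\lambda$, and the other clusters are $2\delta_0$-aligned.
\item[(b)] At all times, the values $(\xi,\eta)$ in the donor differ from their starting values by $O(q^{19-4\beta})+O_q(\vartheta)$.
\item[(c)] A particle of the cargo that starts from $(\xi_0,\eta_0)$ ends at a point $(\xi,\eta)$ with
\[
(\lambda\xi,\ \eta/\lambda)=(\eta_0,-\xi_0)+O(q^{2(n-j)}/\lambda)+O_q(\vartheta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The stage has three phases. We derive the estimates as long as the configuration is tame and the donor is $2\delta_0$-aligned. They improve on both assumptions, since $19-4\beta>0$, and so they hold throughout by continuity. Recall that $w_n=\lambda^2\ell_n$ in the cargo.

\emph{First step: a drift.} Take $G_n=I$ on the cargo and $G_n=0$ elsewhere, for a time $\lambda^{-3}$. By Lemma~\ref{lem:field}, up to errors $O_q(\eps)$, the velocity $\eta$ is constant and $\xi$ moves on a segment from $\xi_0$ to
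\[
\xi_1=\xi_0+\eta_0/\lambda .
\]

\emph{Second step: one cycle.} The second phase consists of $\lambda^3/(\eps s^2)$ cycles. Let $(X,U)$ be the configuration at the start of a cycle, and let $Pu=(b_j\cdot u)a_j$. Let $E_d^\tau$ be the field created by the donor when its particles are placed at $X+\tau PU$, for $0\le\tau\le s$. On $|x|\le\frac14$, this field is odd in $x$ and smooth in $(\tau,x)$, with absolute bounds on its derivatives. Therefore
\begin{equation}\label{taylor}
E_d^s(x)-E_d^0(x)=sHx+O(s|x|^3+s^2|x|),\qquad H:=\partial_\tau\nabla_xE_d^\tau(0)\big|_{\tau=0}.
\end{equation}
The matrix $H$ is $\norme\phi_1$ times an average as in (H). We may thus define $Q$ by $Q^{\mathsf T}=H^{-1}$, and $|Q|\le C_0$.

The cycle has four parts, each of length $s$, in each of which only one group moves:
\[
\text{cargo with }Q,\qquad\text{donor with }P,\qquad\text{cargo with }-Q,\qquad\text{donor with }-P .
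\]
For $\sigma,\tau\in[0,s]$, let $Z^{\sigma,\tau}$ be the configuration obtained by moving the cargo to $X+\sigma QU$ and the donor to $X+\tau PU$, without changing velocities. These displacements preserve volume and are $O_q(s\ell_n)$, so $Z^{\sigma,\tau}$ is tame. Put $F^{\sigma,\tau}=F[Z^{\sigma,\tau}]$.

If $\eps$ were zero, the system would follow $Z^{\sigma,\tau}$ as $(\sigma,\tau)$ goes round the square $[0,s]^2$. By Lemma~\ref{lem:field}, the true velocities differ from these by $O_q(\eps s\ell_n)$, and the true positions by $O_q(\eps s^2\ell_n)$. Since $\varpi(\delta)\le C\sqrt\delta$ for $\delta\le1$, the true field felt by a particle is $F^{\sigma,\tau}+O_q(\sqrt\eps\,s\ell_n)$. The change of velocity over the cycle is therefore
\begin{align}
\Delta U&=\eps Q^{\mathsf T}\int_0^s(F^{\sigma,0}-F^{\sigma,s})\,d\sigma+O_q(\eps^{3/2}s^2\ell_n)&&\text{in the cargo},\label{dUc}\\
\Delta U&=\eps P^{\mathsf T}\int_0^s(F^{s,\tau}-F^{0,\tau})\,d\tau+O_q(\eps^{3/2}s^2)&&\text{in the donor}.\label{dUd}
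\end{align}

In \eqref{dUc} the fields of the cargo and of the frozen clusters cancel. The integrand is $(E_d^0-E_d^s)(X+\sigma QU)$, so \eqref{taylor} gives
\begin{equation}\label{kick}
\Delta U=\eps s^2\big(-X+O(\ell_n^3)+O_q(\vartheta\ell_n)\big)\qquad\text{in the cargo}.
\end{equation}
In \eqref{dUd} only the field of the cargo remains. By symmetry it can be computed with the kernel
\begin{equation}\label{S}
S(x,y)=\tfrac12\big(K(x-y)+K(x+y)\big),
\end{equation}
which is odd in $x$ and even in $y$. In particular $|\nabla_yS|\le C|y|$ for $\frac12\le|x|\le2$ and $|y|\le\frac14$. A particle of cluster $n$ has $|y|\le3\ell_n$ and is displaced by at most $Cs\lambda w_n$. The integrand in \eqref{dUd} is thus at most
\[
Cs\lambda\sum_{i\ge2}q^{15i/2}q^{2i}\le Cs\lambda q^{19},
\]
and we obtain
\begin{equation}\label{recoil}
\Delta U=\eps s^2\big(O(\lambda q^{19})+O_q(\vartheta)\big)\qquad\text{in the donor}.
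\end{equation}

For the positions, compare the velocity of a cargo particle at the two times when it passes a given value of $\sigma$. The difference is the right-hand side of \eqref{dUc} with the integral restricted to $[\sigma,s]$, so it is $O_q(\eps s^2\ell_n)$. The same argument applies to the donor. Since the outward and return motions use opposite matrices, we get in both cases
\begin{equation}\label{dX}
\Delta X=O_q(\eps s^3\ell_n).
\end{equation}

\emph{Third step: summing the cycles.} By \eqref{dX}, positions change by $O_q(s\ell_n)$ during the whole second phase. Summing \eqref{recoil} gives (b), because $\lambda^4q^{19}=q^{19-4\beta}$. Summing \eqref{kick} shows that, after a fraction $\alpha\in[0,1]$ of the cycles, the cargo satisfies
\[
\xi=\xi_1+O_q(\vartheta),\qquad\eta=\eta_0-\alpha\lambda\xi_1+O(\lambda\ell_n^2)+O_q(\vartheta).
\]
At the end of this phase, $\eta=-\lambda\xi_0+O(\lambda\ell_n^2)+O_q(\vartheta)$.

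\emph{Fourth step: a second drift.} We repeat the first phase. After a fraction $\alpha$ of it, $\eta$ has changed by $O_q(\eps)$ and
\[
\xi=(1-\alpha)\xi_0+\eta_0/\lambda+O(\ell_n^2)+O_q(\vartheta).
\]
For $\alpha=1$ this gives (c), since $\lambda\ell_n^2=q^{2(n-j)}/\lambda$. The pair $(\xi_0,\eta_0)$ is within $\delta_0$ of an orthonormal pair, so $|(1-\alpha)\xi_0+\eta_0/\lambda|\ge(1-\delta_0)/\lambda$. As $\ell_n^2\le q^4/\lambda^2$, this gives the lower bound in (a) during the last phase. The other bounds in (a) can be read from the formulas above. The total duration is $2\lambda^{-3}+4\lambda^3/(\eps s)$.
\end{proof}

\subsubsection{From the auxiliary system to a magnetic field}\label{ssec:real}
Divide the control of Proposition~\ref{prop:stage} by $3C_0$ and multiply all durations by $3C_0$. The trajectories are only reparametrized, and now $|G_n|\le\frac13$ in operator norm. Let $Z(t)$, $t\in I_j$, be the resulting solution of \eqref{ctrl2}.

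\begin{lemma}\label{lem:real}
For every $\delta>0$ there is a divergence-free field $B$, smooth and compactly supported in the interior of $I_j\times\R^3$, with the following property. The magnetized system started from the same configuration has a classical solution on $I_j$, whose particles have the form $(\tilde X,R_n(t)\tilde U)$. Here the $R_n(t)$ are rotations equal to $I$ at both ends of $I_j$, and on cluster $n$
\[
|\tilde X-X|\le\delta\ell_n,\qquad|\tilde U-U|\le\delta w_n .
\]
\end{lemma}

\begin{proof}
A matrix of norm at most $\frac13$ can be written $R\operatorname{diag}(d)R'$ with $R,R'\in SO(3)$ and $|d_i|\le\frac13$. Moreover
\[
\operatorname{diag}(d)=\sum_{\varsigma\in\{\pm1\}^3,\ \varsigma_1\varsigma_2\varsigma_3=1}\frac{1+\varsigma\cdot d}4\operatorname{diag}(\varsigma).
\]
So every value of the control is a convex combination of rotations. We switch rapidly between these rotations and smooth the jumps inside the connected group $SO(3)$. For each of the three groups $g$ (cargo, donor, frozen clusters), this gives smooth maps $R_g^\nu:I_j\to SO(3)$, equal to $I$ near the ends, with $R_g^\nu\rightharpoonup G_g$ weakly-$*$ in $L^\infty$ as $\nu\to\infty$.

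Let $Z^\nu$ solve \eqref{ctrl2} with the controls $R_g^\nu$, and put
\[
d_\nu(t)=\sup_n\ \sup_{\text{cluster }n}\ \ell_n^{-1}\big(|X^\nu-X|+|U^\nu-U|\big).
\]
By Lemma~\ref{lem:field}, the functions $U/\ell_n$ and $F[Z]/\ell_n$ are bounded and equicontinuous in time, uniformly over all particles. Hence
\[
\ell_n^{-1}\int^t(R_g^\nu-G_g)U\qquad\text{and}\qquad\ell_n^{-1}\int^t(R_g^\nu-G_g)^{\mathsf T}F[Z]
\]
tend to zero uniformly in $t$ and in the particle. As long as $Z^\nu$ is tame, Lemma~\ref{lem:field} then gives
\[
d_\nu(t)\le o(1)+C_q\int^t\varpi(d_\nu).
\]
Proposition~\ref{prop:stage}(a) leaves room in the conditions defining tameness. By Osgood's lemma and continuity, $Z^\nu$ exists and is tame on $I_j$ for large $\nu$, and $d_\nu\to0$ uniformly. Fix a large $\nu$, and take $\tilde Z=Z^\nu$ and $R_g=R^\nu_g$.

During the stage, the cargo stays in $\{|x|\le3q^2/\lambda\}$ and the donor in $\{\frac12\le|x|\le2\}$. The frozen clusters stay in
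\[
\Big\{\frac q{2\lambda}\le|x|\le\frac{2q}\lambda\Big\}\cup\Big\{\frac\lambda{2q}\le|x|\le2\ell_0\Big\}.
\]
These three compact sets are disjoint for small $q$. Choose smooth cutoffs $\psi_g$, equal to $1$ near them, with disjoint supports in $\{|x|\le3\ell_0\}$. The matrix $\dot R_gR_g^{\mathsf T}$ is skew-symmetric, so $\dot R_gR_g^{\mathsf T}v=v\wedge B_g(t)$ for a smooth vector $B_g(t)$. Set
\[
B(t,x)=\sum_g\operatorname{curl}\Big(\tfrac12\psi_g(x)\,B_g(t)\wedge x\Big).
\]
This field is divergence free and equals $B_g(t)$ on group $g$. Thus $V=R_g\tilde U$ satisfies $\dot{\tilde X}=V$ and $\dot V=\eps E+V\wedge B$. These are the characteristics of \eqref{VP} in the units of the stage.
\end{proof}

\subsubsection{Conclusion}
Put $\bar s_j=\gamma q^{(\beta-9/2)j/2}$, and choose $s_j\in[\bar s_j/2,\bar s_j]$ so that $\lambda^3/(\eps_js_j^2)$ is an integer. At stage $j$ we apply Proposition~\ref{prop:stage} with $s=s_j$, and then Lemma~\ref{lem:real} with $\delta=\gamma2^{-j}/\lambda$. The next stage starts from the configuration reached by the true solution.

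We must check that all clusters are $\delta_0$-aligned at the start of every stage. Initially they are $\delta_0/4$-aligned. For the cargo, the normalized coordinates of the next stage are $(\lambda\xi,\eta/\lambda)$, and for the other clusters they do not change. The map $(\xi,\eta)\mapsto(\eta,-\xi)$ is an isometry that preserves orthonormal pairs. Cluster $n$ belongs to the cargo in the stages $j\le n-2$ and is the donor once. Its total loss of alignment is therefore at most
\[
C\sum_{i\ge2}\frac{q^{2i}}\lambda+Cq^{19-4\beta}+C_q\sum_{j\ge0}\big(s_j+\sqrt{\eps_j}+\gamma2^{-j}\big)
\le C\Big(\frac{q^4}\lambda+q^{19-4\beta}\Big)+C_q\sqrt\gamma .
\]
By \eqref{beta}, this is less than $\delta_0/2$ if we choose first $q$ and then $\gamma$ small enough. So the construction continues for all $j$.

In the original units, stage $j$ lasts at most
\[
\frac{C_q\lambda^{-2j}}{\eps_js_j}\le C_q\gamma^{-2}q^{(\beta-9/2)j/2}.
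\]
These durations have a finite sum $T$, since $\beta>\frac92$. The field $B$ vanishes near the ends of each stage, so it is smooth on $[0,T)\times\R^3$. It is supported in $\{|x|\le3\}$.

Throughout stage $j$, cluster $j+1$ has mass $\gamma q^{15(j+1)/2}\norme\phi_1$, and its speeds are at least $\frac12(q\lambda)^{j+1}$. During this stage we thus have
\[
M_k(t)\ge2^{-k}\gamma\norme\phi_1\,q^{(15/2+k-\beta k)(j+1)} .
\]
The exponent is negative by \eqref{beta}, so $M_k(t)\to\infty$ as $t\to T$. This proves Theorem~\ref{th:blow}. \qed

\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:field}]
In a tame configuration, the spatial density of cluster $l$ is at most $\rho_l:=C\lambda^3h_lw_l^3$, and $\sum_l\rho_l\le C_q$ by \eqref{dens}. It is therefore enough to bound the contributions of cluster $l$ to the two quantities by $C_q\rho_l\ell_n$ and $C_q\rho_l\varpi(\delta)\ell_n$. For the second we may assume $\delta\le1/(100\lambda)$, since otherwise it follows from the first.

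Suppose that $\ell_l\le24\lambda\ell_n$. Both clusters lie in the ball of radius $R=72\lambda\ell_n$, so the field of cluster $l$ is at most $C\rho_lR$. Let $y$ and $\tilde y$ be the relative positions, in $Z$ and $\tilde Z$, of a particle of cluster $n$ and a particle of cluster $l$. Then $|y-\tilde y|\le d:=48\lambda\delta\ell_n$, and
\[
|K(y)-K(\tilde y)|\le Cd\,|y|^{-3}\mathbf 1_{2d\le|y|\le2R}+|y|^{-2}\mathbf 1_{|y|\le2d}+|\tilde y|^{-2}\mathbf 1_{|\tilde y|\le3d}.
\]
We integrate over cluster $l$, using the density bound in $Z$ for the first two terms and in $\tilde Z$ for the last. The result is at most $C\rho_ld\,(1+\log^+(R/d))\le C_q\rho_l\varpi(\delta)\ell_n$.

Suppose now that $\ell_l>24\lambda\ell_n$. A position $x$ in cluster $n$ and a position $y$ in cluster $l$ satisfy $|x|\le|y|/2$. On the segments joining the two configurations, $|x|\le2|y|/3$ and $|y|\ge\ell_l/(5\lambda)$. By symmetry we may replace $K(x-y)$ by the kernel \eqref{S}. Since it is odd in $x$, it satisfies
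\[
|S|\le C|x||y|^{-3},\qquad|\nabla_xS|\le C|y|^{-3},\qquad|\nabla_yS|\le C|x||y|^{-4}
\]
in this region. The mass of cluster $l$ is at most $C\rho_l\ell_l^3$. The two contributions are therefore at most $C_q\rho_l\ell_n$ and $C_q\rho_l\delta\ell_n$.
\end{proof}

\end{document}
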